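\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ptl}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}[1]{\langle #1\rangle}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Stable regions in arbitrary rotationally symmetric tori]{Stable regions in arbitrary rotationally symmetric tori, and the isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stability, isoperimetric problem, torus of revolution}
\subjclass[2020]{49Q20, 49Q10}

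\begin{abstract}
We give necessary and sufficient conditions for a region of a rotationally symmetric torus to be stable, assuming neither a horizontal symmetry nor any monotonicity of the Gauss curvature. If the curvature decreases from a parallel, we locate the stable disks and prove that isoperimetric regions are connected. In standard tori with a small hole, we show that the isoperimetric region of half the area is bounded by a parallel and an unduloid type curve.
\end{abstract}

\maketitle

\section*{Introduction}

A subset of a Riemannian surface is an \emph{isoperimetric region} if no set of the same area has less perimeter. It is a \emph{stable region} if it minimizes perimeter up to second order under deformations which preserve the area. In both cases the boundary has constant geodesic curvature. In a surface of revolution such curves can be integrated, so one may hope to find all the stable regions and then select the isoperimetric ones.

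For planes and other surfaces of revolution with decreasing Gauss curvature, the isoperimetric problem was treated by Benjamini and Cao~\cite{bc}, Pansu~\cite{p}, Topping~\cite{t}, and Morgan, Hutchings and Howards~\cite{mhh}. Ritor\'e~\cite{r}, following Schmidt~\cite{s}, classified stable regions in several families of surfaces with monotone curvature. The work closest to ours is that of Ca\~nete~\cite{c}, which we quote with the numbering of its arXiv version. He considered tori with a horizontal symmetry whose curvature decreases from the longest parallel. His main result \cite[Theorem~3.3]{c} lists the regions which may be stable there. Up to complements, they are disks, annuli between two parallels, unions of vertical annuli, annuli between a parallel and an unduloid type curve, and unions of a disk and an annulus. For the first type and the last two, his conditions are only shown to be necessary.

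Here we remove both hypotheses and obtain conditions which are also sufficient. Theorem~\ref{th:main} characterizes the stable regions of \emph{every} rotationally symmetric torus. When the boundary contains a nodoid or unduloid type curve, stability is decided by the sign of an explicit $2\times2$ matrix, with no nondegeneracy assumption. If the curvature decreases from a parallel, Theorem~\ref{th:decreasing} reduces the possibilities to five types, and shows that a stable disk crosses that parallel unless it has constant Gauss curvature. No symmetry is needed for this, whereas the argument for disks in \cite{c} is based on a reflection. For the tori of \cite{c} we prove that all the disks in his list are stable. We also find stable regions bounded by an unduloid type curve in every standard torus. They were known when the ratio of the radii is less than $3$ \cite[Remark~3.4]{c}. Our list includes annuli bounded by non-vertical spiral geodesics, which are missing in the arXiv version of \cite{c}. These geodesics are classical, and we claim no novelty for that item.

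We then settle three questions on isoperimetric regions left in \cite{c}. It was undecided whether the union of a disk and an annulus can be isoperimetric \cite[Remark~4.10]{c}. Theorem~\ref{th:iso} shows that it cannot, even without the horizontal symmetry. No standard torus was known with an isoperimetric region bounded by an unduloid type curve \cite[Remark~4.5]{c}, and numerical computations indicated that the solution for half the area is always a disk or a vertical annulus \cite[Remark~4.6]{c}. Theorem~\ref{th:half} disproves the latter statement and provides such tori. When the ratio of the radii is close to $1$, the only solution for half the area is the annulus between the shortest parallel and a geodesic of unduloid type.

We use the description of the curves given in \cite{r}. Our comparison arguments are in the spirit of a lemma of Osserman \cite[Lemma~7]{o}, as applied in \cite{r,c}. Stability has been related to derivatives of the period and of the enclosed volume in \cite{pr,hl,k}. Our matrix is, formally, the Hessian of an action integral, and such Hessians are known to govern the stability of periodic travelling waves \cite{bjk,bmr}. The proof given here is direct and does not rely on these results.

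Section~\ref{sec:pre} fixes the notation and describes the curves. Section~\ref{sec:curves} studies the index form of nodoid and unduloid type curves. Stable regions are classified in Section~\ref{sec:stable}, and Section~\ref{sec:iso} deals with the isoperimetric problem.

\section{Preliminaries}
\label{sec:pre}

A rotationally symmetric torus is the surface $M=(\rr/2\pi\zz)\times(\rr/T\zz)$, with coordinates $(\theta,t)$ and metric $dt^2+f^2d\theta^2$. Here $f$ is a positive $C^1$ function of $t$, whose second derivative is continuous except for finitely many jumps. We write $L$ for length and $A$ for area.

We shall use the coordinate $x=\int_0^tf\,dt$. \emph{From now on $f$ is regarded as a function of $x$, and primes denote derivatives with respect to $x$.} Let $2x_0=\int_0^Tf\,dt$ be its period. The area element is $dx\,d\theta$, and the total area is $\beta=4\pi x_0$. The Gauss curvature $K$ and an auxiliary function $q$ are given by
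\[
K=-\tfrac12(f^2)'',\qquad q=-f^3f''=f^2\big(K+(f')^2\big).
\]
If $K$ has bounded variation then $dq=f^2\,dK$, so $q$ and $K$ increase and decrease together. The \emph{parallel} $\{x=z\}$ has length $2\pi f(z)$ and geodesic curvature $f'(z)$ with respect to $-\ptl_t$.

Call a function on an interval \emph{valley-shaped} if it is first nonincreasing and then nondecreasing. Monotone functions are included. We say that $M$ has \emph{decreasing curvature} if it is not flat and, for a suitable origin, $K$ is valley-shaped on $(0,2x_0)$. Then $q$ is valley-shaped too, and it takes both signs since $f''$ has mean zero. Hence:
\begin{itemize}
\item[$(*)$] On the circle $\rr/2x_0\zz$, the function $f'$ is strictly increasing on one open arc, contained in $(0,2x_0)$, where $f''>0$. It is strictly decreasing on a second arc, and constant on the two possibly degenerate arcs between them. In particular, it takes every non-extreme value exactly twice.
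\end{itemize}
If in addition $f$ is even, we say that $M$ has a \emph{horizontal symmetry}. These are the tori of \cite{c}. In them $K$ is nonincreasing and $f'<0$ on $(0,x_0)$, so $\{x=0\}$ is the longest parallel and $\{x=x_0\}$ is the shortest one.

\begin{example}
\label{ex:standard}
Up to a dilation, a \emph{standard torus} is generated by a unit circle whose center is at distance $a>1$ from the axis. It has decreasing curvature and a horizontal symmetry, and
\[
f=a+\cos t,\qquad x=at+\sin t,\qquad x_0=\pi a,\qquad q=1+a\cos t .
\]
\end{example}

\subsection{Constant geodesic curvature curves}
Consider a curve parametrized by arc-length $s$ and lifted to the $(\theta,x)$-plane. Dots denote derivatives with respect to $s$. Let $\sg$ be the angle from $\ptl_t$ to the tangent vector, and assume that the geodesic curvature $h$ with respect to $N=f^{-1}\cos\sg\,\ptl_\theta-\sin\sg\,\ptl_t$ is constant. The equations of the curve are \cite[Prop.~1.1]{r}
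\begin{equation}
\label{eq:system}
\dot x=f\cos\sg,\qquad \dot\theta=f^{-1}\sin\sg,\qquad \dot\sg=h-f'\sin\sg .
\end{equation}
They imply that $f\sin\sg=\ell(x)$ for an affine function $\ell(x)=hx+E$. With $P=f^2-\ell^2$ we get
\begin{equation}
\label{eq:newton}
\dot x^2=P(x),\qquad \ddot x=\tfrac12P'(x),\qquad \dot\theta=\ell/f^2,\qquad K+h^2=-\tfrac12P''.
\end{equation}
On an arc where $\ell\neq0$ we can take $\theta$ as parameter. Then $d(\cos\sg)/d\theta=f'\ell-hf$, and a second differentiation gives
\begin{equation}
\label{eq:hill}
\frac{d^2}{d\theta^2}\cos\sg+q\cos\sg=0 .
\end{equation}

\begin{lemma}[cf.\ {\cite[Prop.~1.3]{r}}]
\label{le:curves}
A connected closed embedded curve $C\subset M$ with constant geodesic curvature is one of the following.
\begin{itemize}
\item[i)] A parallel.
\item[ii)] A \emph{spiral geodesic}: $h=0$, and $C$ is a graph over $x$ with $d\theta/dx=E/(f^2\sqrt{f^2-E^2})$, where $|E|<\min f$. It is called \emph{vertical} if $E=0$.
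\item[iii)] An \emph{oscillating curve}: $x$ oscillates between two simple zeros $x_1<x_2$ of $P$.
\end{itemize}
In case iii) let $\Theta=\int_{x_1}^{x_2}\ell f^{-2}P^{-1/2}\,dx$. If $\ell$ has no zero in $[x_1,x_2]$, then $C$ is a graph over $\theta$ with period $2|\Theta|=2\pi/k$, $k\in\mathbb N$ \emph{(unduloid type)}. Otherwise $h\neq0$, $\Theta=0$, $x_2-x_1<2x_0$, and $C$ bounds a disk \emph{(nodoid type)}.
\end{lemma}

\begin{proof}
The function $\dot x$ is periodic. If it has no zeros, $x$ takes all real values. Then $|\ell|<f$ everywhere, which gives ii). Suppose that $\dot x$ has zeros and $x$ is not constant. As $P'$ is Lipschitz, uniqueness holds in \eqref{eq:newton}. So $P'\neq0$ at the critical points of $x$, and the curve is symmetric about the vertical line through each of them. This gives iii).

If $\ell\ne0$, the curve is an embedded closed graph in the cylinder, so it turns once around it. If $\ell$ changes sign, the arc from $x_1$ to $x_2$ is a graph $\theta(x)$ with exactly one interior extremum. If $\Theta$ were not zero, this arc would meet the vertical line through one of its ends at an interior point, and there it would meet its mirror image. So $\Theta=0$, and $C$ bounds a disk containing a vertical segment from $x_1$ to $x_2$. As the disk is embedded, $x_2-x_1<2x_0$.
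\end{proof}

We call an oscillating curve \emph{simple} if $x$ has only one maximum on it. This means that it is of nodoid type, or of unduloid type with period $2\pi$.

\subsection{Stability and the index form}
A \emph{critical region} is an open set $\Om$, not necessarily connected, bounded by finitely many disjoint closed embedded curves with the same constant geodesic curvature $h$ with respect to the inner normal. It is \emph{stable} if the index form
\[
I(u)=\int_{\ptl\Om}\big(\dot u^2-(K+h^2)u^2\big)\,ds
\]
is nonnegative for all $u\in H^1(\ptl\Om)$ with $\int u\,ds=0$. A region is stable if and only if its complement is. The Jacobi operator is $Ju=\ddot u+(K+h^2)u$, and $J\dot x=0$ by \eqref{eq:newton}.

The number $I(u)$ is the second derivative of $L-hA$ along a variation with normal component $u$. By dominated convergence this remains true when the curve meets the jumps of $K$ at finitely many points. The form is undefined only if $\ptl\Om$ contains one of the finitely many parallels along which $K$ jumps. Such regions are left aside in the statements about stability, but not in Section~\ref{sec:iso}.

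On a parallel $\{x=z\}$, let $m=\int u\,ds$ and let $u_0$ be $u$ minus its mean value. Then
\begin{equation}
\label{eq:parallel}
I(u)=\frac{f''(z)}{2\pi}\,m^2+I(u_0).
\end{equation}
By Wirtinger's inequality, $I(u_0)\geq0$ for all $u$ if and only if $q(z)\leq1$, as in \cite[Lemma~1.6]{r}. The next fact is also standard.

\begin{lemma}
\label{le:negative}
On an oscillating curve there is a positive $C^1$ function $u$ with $I(u)<0$. If the curve is not simple, there is also a mean zero function with $I(u)<0$.
\end{lemma}

\begin{proof}
We have $I(|\dot x|)=0$, and $|\dot x|$ is not $C^1$, so it is not an eigenfunction of $J$. Hence the first eigenvalue is negative, and we take a first eigenfunction. If the curve is not simple, let $u=\dot x$ between two consecutive maxima of $x$, and $u=0$ elsewhere. Then $\int u\,ds=0$ and $I(u)=0$. If $I$ were nonnegative on mean zero functions, $Ju$ would be constant in the weak sense and $u$ would be $C^1$, which is false.
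\end{proof}

\section{Stable nodoid and unduloid type curves}
\label{sec:curves}

In this section $C$ is a simple oscillating curve. Since $P$ is $C^{1,1}$ and has simple zeros at $x_1$ and $x_2$, for each polynomial $g$ there is an expansion
\[
\int_{x_1+\eps}^{x_2-\eps}g\,P^{-3/2}\,dx=\frac{\mathrm{const}}{\sqrt\eps}+\fp{g}+o(1),\qquad \eps\to0 .
\]
The constant term $\fp g$ is the Hadamard finite part of the integral, and it is linear in $g$.

\begin{proposition}
\label{prop:key}
For every $m\in\rr$,
\[
\inf\Big\{I(u):u\in H^1(C),\ \int_Cu\,ds=m\Big\}=\inf_p\big\{-2\fp{p^2}-2p'm\big\},
\]
where $p$ runs over the affine functions of $x$. Both sides may be $-\infty$.
\end{proposition}

\begin{proof}
Let $C_0$ be the arc of $C$ along which $x$ increases from $x_1$ to $x_2$, and let $I_0$ be its index form. The Jacobi function $\dot x$ is positive inside $C_0$ and vanishes at its ends. So $I_0\geq0$ on $H^1_0(C_0)$, with equality only for multiples of $\dot x$.

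Split $u$ into its even and odd parts with respect to the reflection of $C$. They are orthogonal for $I$, and the odd part has mean zero and nonnegative index form. Hence it suffices to minimize $2I_0(u)$ over $u\in H^1(C_0)$ with $\int_{C_0}u\,ds=m/2$.

Let $Z=\{u\in H^1_0(C_0):\int u\,ds=0\}$ and $V=\{u:Ju\text{ is constant on }C_0\}$. The space $Z$ has codimension three, and $I_0$ is positive definite on it because $\int_{C_0}\dot x\,ds\neq0$. The space $V$ has dimension three and is $I_0$-orthogonal to $Z$. Therefore $H^1(C_0)=V\oplus Z$, and it suffices to minimize over $V$.

For $u\in V$, the derivative of $\dot x\dot u-\ddot xu$ is $\dot x\,Ju$. So there is an affine function $p$ with
\[
\dot x\,\dot u-\ddot x\,u=p(x),\qquad p'=Ju .
\]
If $p=0$ then $u$ is a multiple of $\dot x$. Thus the linear map $u\mapsto(p,\int_{C_0}u\,ds)$ is injective on $V$, and hence bijective. Moreover
\begin{equation}
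\label{eq:primitive}
\frac{d}{ds}\Big(\frac{pu}{\dot x}\Big)=p'u+\frac{p^2}{P}.
\end{equation}
Place the origin of $s$ at either end of $C_0$. Then $\ddot x/\dot x=1/s+O(s)$, so
\[
\frac{pu}{\dot x}=u\dot u-\frac{\ddot x}{\dot x}\,u^2=-\frac{u(0)^2}{s}-u(0)\dot u(0)+O(s).
\]
In terms of $\eps=|x-x_i|$ we have $1/s=\mathrm{const}\cdot\eps^{-1/2}+O(\eps^{1/2})$. Integrating \eqref{eq:primitive} and comparing constant terms gives
\[
\fp{p^2}=-[u\dot u]-p'\int_{C_0}u\,ds,
\]
where the bracket is the increment along $C_0$. Integration by parts gives $I_0(u)=[u\dot u]-p'\int_{C_0}u\,ds$. Hence $I_0(u)=-\fp{p^2}-p'm$.
\end{proof}

Taking $m=0$, we see that $C$ can be part of a stable boundary only if $\fp1\leq0$. We now determine the relevant signs under assumptions on $K$.

\begin{lemma}
\label{le:symmetric}
Suppose that $P$ is symmetric on $[x_1,x_2]$ about the midpoint $\bar x$, and that $K$ is a nonincreasing function of $|x-\bar x|$ there. Then
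\[
\fp1\leq0,\qquad \fp{x-\bar x}=0,\qquad \fp{(x-\bar x)^2}\leq-\pi\Big(\frac{L(C)}{2\pi}\Big)^3 .
\]
The first inequality is strict unless $K$ is constant on $(x_1,x_2)$.
\end{lemma}

\begin{proof}
Translate $x$ so that the interval is $[-X,X]$, and write $P=(X^2-x^2)R$. The function $k(\xi)=-P'(\xi)/2\xi$ is the mean value of $K+h^2$ on $(0,\xi)$, so it is nonincreasing for $\xi>0$. From $P(x)=\int_{|x|}^X2\xi k(\xi)\,d\xi$ we get $R\geq k(X)=R(X)>0$, and $R$ is constant only if $K$ is. The function $(X^2-x^2)^{-3/2}$ has the primitive $xX^{-2}(X^2-x^2)^{-1/2}$, so the finite part of its integral is zero. Therefore
\[
\fp1=\int_{-X}^X\frac{R(x)^{-3/2}-R(X)^{-3/2}}{(X^2-x^2)^{3/2}}\,dx\leq0 .
\]
By symmetry $\fp x=0$. Finally, with $x=X\cos\alpha$, H\"older's inequality gives
\[
-\fp{x^2}\geq\fp{X^2-x^2}=\int_0^\pi R^{-3/2}d\alpha\geq\pi\Big(\frac1\pi\int_0^\pi R^{-1/2}d\alpha\Big)^3=\pi\Big(\frac{L(C)}{2\pi}\Big)^3 .\qedhere
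\]
\end{proof}

\subsection{Nodoid type curves}
Let $C$ be of nodoid type, oriented so that $\ell=h(x-c)$ with $h>0$. Then $N$ points into the disk bounded by $C$, as one sees at the highest point. We say that the curve and the disk are \emph{centered} on the parallel $\{x=c\}$.

This parallel divides the arc $C_0$ into an upper and a lower half. Let $\tau$ be the $\theta$-distance to the axis of symmetry of $C$. As $\Theta=0$, the two halves are graphs $x=x_\pm(\tau)$ over the same interval $[0,W]$. On each half put $v=|\cos\sg|$ and $y=|\sin\sg|=h|x-c|/f$. By \eqref{eq:system} and \eqref{eq:hill}, on both halves $0<v<1$ in $(0,W)$ and
\begin{equation}
\label{eq:halves}
v_{\tau\tau}+qv=0,\quad v(0)=0,\quad v(W)=1,\quad v_\tau(W)=hf(c),\quad |x_\tau|=\frac{f^2v}{y}.
\end{equation}

\begin{proposition}
\label{prop:valley}
Let $C$ be of nodoid type. If $K$ is valley-shaped and not constant on $(x_1,x_2)$, then $\fp1>0$.
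\end{proposition}

\begin{proof}
We compare both halves with one solution of an equation with constant coefficient. For $\kappa<\pi^2/4W^2$ let $S$ solve $S_{\tau\tau}+\kappa S=0$, $S(0)=0$, $S_\tau(0)=1$. Then $S_\tau>0$ on $[0,W]$ and $S_\tau^2+\kappa S^2=1$. As $\kappa$ varies, $S_\tau(W)/S(W)$ takes every positive value. Choose $\kappa$ so that this quotient is $hf(c)$, and put $\rho=S/v$ on each half.

\emph{Step 1: $\rho$ is nondecreasing.} The Wronskian $\omega=S_\tau v-Sv_\tau=v^2\rho_\tau$ vanishes at $0$ and at $W$, and $\omega_\tau=(q-\kappa)Sv$. So each half contains points where $q\leq\kappa$. As $q$ is valley-shaped, $\{q\leq\kappa\}$ is an interval containing $c$. Hence on each half $\omega_\tau$ is first nonnegative and then nonpositive, and so $\omega\geq0$. Since $q\not\equiv\kappa$, the function $\rho$ is nonconstant on at least one half.

\emph{Step 2: a formula for $\fp1$.} Let $b=1/(h|x-c|)$. By \eqref{eq:halves}, $b_\tau=hv/y^3$ and $P^{-3/2}|dx|=bv^{-2}d\tau$. Define
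\[
H=b\rho^2\frac{S_\tau}{S}-h\frac{\rho S}{y}=\frac{S}{|x-c|\,v}\Big(\frac{S_\tau}{hv}-Sf\Big).
\]
From $v=S/\rho$ and $y^2=1-v^2$ we obtain
\[
\Big(\frac{\rho S}{y}\Big)_\tau=\frac{\rho S_\tau+S(y^2-v^2)\rho_\tau}{y^3}.
\]
Together with $(S_\tau/S)_\tau=-S^{-2}$, this gives
\[
\frac{b}{v^2}+H_\tau=\Gamma\rho_\tau,\qquad\text{where}\quad \Gamma=\frac{2bS_\tau}{v}-\frac{hS(y^2-v^2)}{y^3}.
\]
As $\tau\to0$, each of $b$, $\rho$, $S/\tau$ and $|x-x_i|/\tau^2$ is a positive constant plus $O(\tau^2)$. So $H=\mathrm{const}\cdot|x-x_i|^{-1/2}+o(1)$, with no constant term. As $\tau\to W$, both $W-\tau$ and $1-v$ are $O(|x-c|^2)$. By the choice of $\kappa$, it follows that $H$ tends to $-S(W)^2f'(c)$ on the upper half and to $S(W)^2f'(c)$ on the lower half. These limits cancel, and
\[
\fp1=\sum_\pm\int_0^W\Gamma\rho_\tau\,d\tau .
\]

\emph{Step 3: $\Gamma>0$.} Fix $\tau\in(0,W)$ and let $\rho_0=\rho(\tau)$. Since $\rho_0\leq\rho(W)=S(W)$, we have $\kappa\rho_0^2<1$. At the point $\tau$,
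\[
S_\tau^2-y^2=v^2(1-\kappa\rho_0^2)>0 .
\]
On $[0,\tau]$ put $\bar v=S/\rho_0$ and $\bar y=(1-\bar v^2)^{1/2}$. By Step 1, $\bar v\leq v$, with equality at $\tau$. A direct computation gives $(S_\tau/\bar y)_\tau=(1-\kappa\rho_0^2)\,\bar v/(\rho_0\bar y^3)$. Thus, at the point $\tau$,
\[
\frac bh>\int_0^\tau\frac{v}{y^3}\geq\int_0^\tau\frac{\bar v}{\bar y^3}
=\frac{\rho_0}{1-\kappa\rho_0^2}\Big(\frac{S_\tau}{y}-1\Big)=\frac{Sv}{y(S_\tau+y)}\geq\frac{Sv}{2yS_\tau}.
\]
Hence $2bS_\tau/v>hS/y$, and $\Gamma>0$. The three steps give $\fp1>0$.
\end{proof}

The following reflection argument is outlined in \cite[Lemma~1.10]{c}, after \cite{r}. We include a complete proof.

\begin{lemma}
\label{le:reflection}
Let $M$ have decreasing curvature and a horizontal symmetry. If $C$ is of nodoid type and $c\notin x_0\zz$, then $K$ is constant on $(x_1,x_2)$.
\end{lemma}

\begin{proof}
We may assume $0<c<x_0$. Then $f(x_+)<f(x_-)$ for $\tau$ near $W$. Let $(\tau_1,W)$ be the largest interval where this holds. Since $q$ is a nondecreasing function of $f$, we have $q_+\leq q_-$ there. The Wronskian $\omega=(v_+)_\tau v_--v_+(v_-)_\tau$ satisfies $\omega(W)=0$ and $\omega_\tau=(q_--q_+)v_+v_-\geq0$. So $v_+\geq v_-$ and $y_+\leq y_-$ on $[\tau_1,W]$.

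Suppose $\tau_1>0$. At $\tau_1$ we have $f(x_+)=f(x_-)$, so $y_+\leq y_-$ gives $x_++x_-\leq2c<2x_0$. The function $w(x)=\int_0^xf^{-2}$ is odd and increasing, and $|w_\tau|=v/y$ on each half. Hence $w(x_+)+w(x_-)\geq2w(c)>0$, and so $x_++x_->0$. Also $0<x_+-x_-<2x_0$. But $f(x_+)=f(x_-)$ requires $x_+\equiv\pm x_-$ modulo $2x_0$, a contradiction.

Thus $\tau_1=0$, and $\omega(0)=0$ forces $q_+=q_-$ almost everywhere. So $q$, as a function of $f$, is constant on each of the nonempty intervals $(f(x_+),f(x_-))$. These intervals vary continuously with $\tau$, so the constant is the same for all of them. The closure of their union contains $f([x_1,x_2])$. Hence $q$ and $K$ are constant on $(x_1,x_2)$.
\end{proof}

\subsection{Standard tori of revolution}
In a standard torus, each $E\in(a-1,a+1)$ determines a geodesic with $\ell\equiv E$, not necessarily closed, which oscillates about the longest parallel. Let $\Theta(E)$ be its half period.

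\begin{lemma}
\label{le:geodesic}
The function $\Theta(E)$ is strictly decreasing and takes the value $\pi$ at some $E_*$. So, up to rotations, there is exactly one closed geodesic $G$ of unduloid type with period $2\pi$. Its length is at least $2\pi\max\{1,a-1\}$.
\end{lemma}

\begin{proof}
Since $f$ is analytic, $\Theta$ and $\fp1$ are half the integrals of $Ef^{-2}P^{-1/2}$ and $P^{-3/2}$ along a complex contour around $[x_1,x_2]$. Differentiating under the integral sign gives $d\Theta/dE=\fp1$. This is negative by Lemma~\ref{le:symmetric}, whose first inequality does not use that the curve is closed.

As $E\to a-1$, Fatou's lemma gives $\Theta\to\infty$. The number $\Theta$ is the distance between consecutive zeros of a solution of \eqref{eq:hill}. So, by Sturm comparison, $\Theta\to\pi/\sqrt{1+a}<\pi$ as $E\to a+1$. This gives $E_*$. Sturm comparison also shows that $G$ is not contained in $\{q>1\}$. Hence it reaches $t=\pm\pi/2$, and $L(G)\geq2\pi$. Finally $L(G)\geq2\pi\min f=2\pi(a-1)$.
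\end{proof}

The curve $G$ and the shortest parallel divide the torus into two annuli, which are exchanged by the isometry $(\theta,t)\mapsto(\theta+\pi,-t)$. We denote either of them by $\Om_G$. Its area is $\beta/2$.

\section{Stable regions}
\label{sec:stable}

Our main result makes no assumption on the curvature.

\begin{theorem}
\label{th:main}
Let $M$ be any rotationally symmetric torus. A critical region $\Om\subset M$ is stable if and only if one of the following holds.
\begin{itemize}
\item[a)] $\ptl\Om$ consists of rotated copies of one closed spiral geodesic.
\item[b)] $\ptl\Om$ consists of parallels $\{x=z_i\}$, all with $q(z_i)\leq1$. Moreover, either all the numbers $f''(z_i)$ are nonnegative, or one is negative, the others are positive, and $\sum_i1/f''(z_i)\leq0$.
\item[c)] $\ptl\Om$ consists of one simple oscillating curve $C$ and a possibly empty family of parallels $\{x=z_i\}$, all with $f''(z_i)>0$. Moreover, with $\mu=\sum_i1/f''(z_i)$,
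\begin{equation}
\label{eq:criterion}
\begin{pmatrix}\fp1&\fp x\\ \fp x&\fp{x^2}+\pi\mu\end{pmatrix}\quad\text{is negative semidefinite.}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\ptl\Om$ contains a spiral geodesic. Then $h=0$, so there is no nodoid type component. A spiral geodesic meets all parallels and all unduloid type curves. It also meets any spiral geodesic with a different $E$, since the difference of their slopes $d\theta/dx$ is periodic and never zero. So a) holds. Such a region is stable: $\dot x$ is a Jacobi function without zeros, and hence $I(u)\geq0$ for every $u$.

Suppose that $\ptl\Om$ consists of parallels. By \eqref{eq:parallel}, $\Om$ is stable if and only if $q(z_i)\leq1$ for all $i$ and $\sum f''(z_i)m_i^2\geq0$ whenever $\sum m_i=0$. The last condition holds if all the coefficients are nonnegative. It fails if one is negative and another is nonpositive. For positive numbers $b_i$, the Cauchy--Schwarz inequality gives
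\begin{equation}
\label{eq:cs}
\min\Big\{\sum b_im_i^2:\sum m_i=-m\Big\}=\frac{m^2}{\sum1/b_i}.
\end{equation}
In the remaining case we apply this to the positive coefficients and obtain b).

Suppose finally that $\ptl\Om$ contains an oscillating curve $C$, and that $\Om$ is stable. By Lemma~\ref{le:negative}, $C$ is simple and carries a positive function with $I<0$. No other component can carry a positive function with $I\leq0$, since a combination of the two would have mean zero and $I<0$. Hence the other components are parallels with $f''(z_i)>0$.

It remains to decide when a boundary of this form is stable. If there are no parallels, Proposition~\ref{prop:key} with $m=0$ gives the condition $\fp{p^2}\leq0$ for all affine $p$. This is \eqref{eq:criterion} with $\mu=0$. If there are parallels, then $q(z_i)<0$. By \eqref{eq:parallel}, \eqref{eq:cs} and Proposition~\ref{prop:key}, stability is then equivalent to
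\[
-2\fp{p^2}-2p'm+\frac{m^2}{2\pi\mu}\geq0\qquad\text{for all $m\in\rr$ and all affine $p$.}
\]
Minimizing in $m$ gives $\fp{p^2}+\pi\mu(p')^2\leq0$ for all affine $p$, which is \eqref{eq:criterion}.
\end{proof}

\begin{theorem}
\label{th:decreasing}
Let $M$ have decreasing curvature. Up to complements, the stable regions of $M$ are exactly the following critical regions:
\begin{itemize}
\item[i)] disks bounded by a nodoid type curve satisfying \eqref{eq:criterion} with $\mu=0$;
\item[ii)] annuli $\{z_1<x<z_2\}$ with $q(z_1)\leq1$, $q(z_2)\leq1$ and $f''(z_1)+f''(z_2)\geq0$;
\item[iii)] unions of annuli bounded by rotated copies of a closed spiral geodesic;
\item[iv)] annuli bounded by an unduloid type curve of period $2\pi$ and a parallel where $f''>0$, satisfying \eqref{eq:criterion};
\item[v)] unions of a disk as in i) and a disjoint annulus $\{z_1<x<z_2\}$, with $f''>0$ on $[z_1,z_2]$ and $f'(z_2)=-f'(z_1)=h>0$, satisfying \eqref{eq:criterion}.
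\end{itemize}
Every disk in i) crosses the parallel $\{x=0\}$, unless $K$ is constant on it.

If $M$ also has a horizontal symmetry, a disk bounded by a nodoid type curve is stable if and only if it is centered on the longest parallel or $K$ is constant on it.
\end{theorem}

\begin{proof}
If a critical region is bounded by parallels, the values $f'(z_i)$ are alternately $h$ and $-h$ around the circle. By $(*)$, for $h\neq0$ the set $\{f'\geq|h|\}$ is an arc, while for $h=0$ the function $f'$ has only two zeros. In both cases there are exactly two parallels, and b) becomes ii).

In case c) all the parallels lie in the arc where $f'$ is strictly increasing, and $f'(z_i)=\pm h$. So there are at most two. As $\ptl\Om$ is null-homologous modulo $2$, their number is odd if $C$ is of unduloid type, and even if $C$ is of nodoid type. One parallel gives iv), and none gives i). If there are two, take the complement if necessary so that $h>0$. Then the disk bounded by $C$ is a component of $\Om$. The other component has $f'=-h$ on its lower boundary and $f'=h$ on its upper boundary, so it is as in v). Note that \eqref{eq:criterion} for $\mu>0$ implies \eqref{eq:criterion} for $\mu=0$.

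If a disk does not cross $\{x=0\}$, then $K$ is valley-shaped on $(x_1,x_2)$. By Proposition~\ref{prop:valley}, the disk is unstable unless $K$ is constant on it.

Now assume the horizontal symmetry. By Lemma~\ref{le:reflection}, a stable disk on which $K$ is not constant is centered on the longest or on the shortest parallel. In the second case it would not cross $\{x=0\}$, since it is symmetric about $\{x=x_0\}$ and $x_2-x_1<2x_0$. Conversely, Lemma~\ref{le:symmetric} applies if $c=0$. It also applies if $K$ is constant on the disk, because $P$ is then quadratic on $[x_1,x_2]$. In both cases it gives $\fp{p^2}\leq0$ for all affine $p$.
\end{proof}

\begin{corollary}
\label{co:standard}
In every standard torus, $\Om_G$ is a stable region of type iv). If $a$ is close to $1$, there are also stable regions of type v).
\end{corollary}

\begin{proof}
For the curves of Lemma~\ref{le:symmetric}, condition \eqref{eq:criterion} holds as soon as $\mu\leq(L(C)/2\pi)^3$. For $\Om_G$ we have $\mu=1/f''(x_0)=(a-1)^2$, and Lemma~\ref{le:geodesic} gives this inequality.

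Fix $h$ so large that, for all $a\in(1,2]$, the curve with $\ell=hx$ is embedded and lies in $\{|t|<\pi/2\}$. Its length has a positive lower bound independent of $a$. At $t=\pi+\alpha$ we have
\[
f'=\frac{\sin\alpha}{a-\cos\alpha},\qquad f''=\frac{a\cos\alpha-1}{(a-\cos\alpha)^3}.
\]
As $a\to1$, the equation $f'=h$ has a solution $\alpha\sim h(a-1)$, at which $f''\to\infty$. So the union of the disk and $\{|t-\pi|<\alpha\}$ is a critical region with $\mu\to0$.
\end{proof}

\section{Isoperimetric regions}
\label{sec:iso}

As $M$ is compact, isoperimetric regions exist for every area in $(0,\beta)$, and they are critical regions (see \cite{m}). We shall also use the following regularity result. Let $U$ be a set of finite perimeter, and suppose that for some constant $\lambda$
\begin{equation}
\label{eq:almost}
L(\ptl U)\leq L(\ptl U')+\lambda\,A(U\triangle U')
\end{equation}
whenever $U\triangle U'$ lies in a small enough ball. Then, after modifying $U$ in a null set, $\ptl U$ is a finite union of disjoint closed embedded $C^1$ curves. This is Tamanini's theorem on almost minimal boundaries \cite{ta}, applied in the conformal coordinates $(\theta,\int f^{-2}dx)$, where the conformal factor is Lipschitz. The first variation in \eqref{eq:almost} then shows that the curves are $C^{1,1}$.

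A \emph{vertical annulus} is an annulus bounded by two vertical geodesics.

\begin{theorem}
\label{th:iso}
Let $M$ have decreasing curvature. Then every isoperimetric region of $M$ is connected. It is a stable disk or its complement, an annulus bounded by two parallels, a vertical annulus, or an annulus bounded by a parallel and an unduloid type curve of period $2\pi$.
\end{theorem}

\begin{proof}
Let $\Om$ be isoperimetric. Vertical annuli have perimeter $2T$ and can enclose any area, while a non-vertical closed spiral geodesic is longer than $T$. So if $\ptl\Om$ contains a spiral geodesic, $\Om$ is a vertical annulus. If $\ptl\Om$ consists of parallels, we saw in the proof of Theorem~\ref{th:decreasing}, without using stability, that there are two.

Suppose that $\ptl\Om$ contains an oscillating curve $C$. As in Theorem~\ref{th:main}, $C$ is simple and the other components are parallels. On each of them both one-sided limits of $f''$ are positive. Otherwise we could move the parallel towards a side where the limit is nonpositive, and restore the area by moving $C$ with the function of Lemma~\ref{le:negative}. This would reduce the perimeter. The proof of Theorem~\ref{th:decreasing} now leaves only one case to exclude, up to complements:
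\[
\Om=D\cup B,\qquad B=\{z_1<x<z_2\},\qquad f'(z_2)=-f'(z_1)=h>0,
\]
where $D$ is a disk and $[z_1,z_2]$ lies in the open arc where $f'$ increases. Put $F(U)=L(\ptl U)-hA(U)$.

\emph{We claim that $F(B)>0$.} At $z_1$ and $z_2$ we have $K+h^2=-ff''<0$. As $K$ is valley-shaped, $K<-h^2$ on all of $[z_1,z_2]$, that is, $(f^2)''>2h^2$. Let $z_0$ be the zero of $f'$ in this interval. Integrating twice from $z_0$ gives $f(z_i)>h|z_i-z_0|$. Adding the two inequalities proves the claim. In particular $F(D)<F(\Om)$.

Let $U$ minimize $F$ among the sets of finite perimeter with $U\supset D$ and $A(U)\leq A(\Om)$. It exists by compactness, and $F(U)\leq F(D)<F(\Om)$. Since $\Om$ is isoperimetric, this forces $A(U)<A(\Om)$. So $F(U)\leq F(U'\cup D)$ whenever $A(U\triangle U')$ is small.

Extend the outer normal of $D$ to a $C^1$ vector field of norm at most one. The divergence theorem gives $L(\ptl D)\leq L(\ptl(U'\cap D))+\lambda_0A(D\setminus U')$ for some constant $\lambda_0$. Together with
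\[
L(\ptl(U'\cup D))+L(\ptl(U'\cap D))\leq L(\ptl U')+L(\ptl D),
\]
this yields \eqref{eq:almost} with $\lambda=\lambda_0+h$. Thus $\ptl U$ is $C^{1,1}$. Outward variations are admissible, so its geodesic curvature is at least $h$ almost everywhere.

If $\ptl U$ touched $\ptl D$, the strong maximum principle would make $\ptl D$ a component of $\ptl U$. Pushing it outwards with the function of Lemma~\ref{le:negative} would then decrease $F$. Hence $\ptl U$ does not meet $\overline D$. So $U$ is a critical region with curvature $h$, and it minimizes $F$ under all small deformations.

By Lemma~\ref{le:negative}, $\ptl U$ has no oscillating component. It contains no geodesic because $h>0$. So $U$ is an annulus between two parallels. Its upper boundary is a local minimum of $f-hx$, and its lower boundary is a local minimum of $f+hx$. By $(*)$, the only such points in a period are $z_2$ and $z_1$. Then $U=B$, which contradicts $U\supset D$.
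\end{proof}

\subsection{Isoperimetric regions in standard tori}
From now on $M$ is the torus of Example~\ref{ex:standard}. Its vertical annuli have perimeter $4\pi$.

\begin{lemma}
\label{le:area}
If an isoperimetric region $\Om$ of type iv) has $h>0$, then $A(\Om)<\beta/2$.
\end{lemma}

\begin{proof}
After a reflection, $\Om$ lies above its unduloid type curve $C$ and below its parallel $\{x=z\}$. Since $f'(z)=h>0$ and $f''(z)>0$, the parallel is $t=\pi+\alpha$ with $0<\alpha<\pi/2$, and
\[
z=x_0+\delta,\qquad \delta=a\alpha-\sin\alpha,\qquad hf(z)=\sin\alpha .
\]
The curve $C$ lies in $\{z-2x_0<x<z\}$. Orient it so that $\dot\theta>0$. Its curvature with respect to $N$ is $-h$, so $\ell=E-hx>0$ along $C$. The inequality $P'(x_2)<0$ means that $f'(x_2)<-h$, which forces $0<x_2<x_0-\delta$. Also $f(x_1)=\ell(x_1)>\ell(x_2)=f(x_2)$, so $|x_1|<x_2$. Hence $f>f(z)$ on $C$, and $L(C)>2\pi f(z)$. Comparing with a vertical annulus, we get $f(z)<1$ and so $a<2$.

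We claim that
\begin{equation}
\label{eq:odd}
\int_C(t-\sin t)\,d\theta\geq0 .
\end{equation}
Put $y=\ell/f$ and $\eta=f^2y'$. Then $y(x_1)=y(x_2)=1$, $\eta(x_1)<0<\eta(x_2)$ and $\eta'=qy/f^2$. The signs of $q$ on $(-x_0,x_0)$ are $-,+,-$, so $\eta$ has exactly one zero $x_*$ in $[x_1,x_2]$. Each value $y\in(y(x_*),1)$ is therefore taken at exactly two points $x_-<x_*<x_+$. As $\ell$ decreases, $f(x_+)<f(x_-)$. So $|x_-|<x_+$ and $q(x_+)<q(x_-)$. On both branches $d(\eta^2)/dy=2qy$, and hence $|\eta(x_+)|\leq|\eta(x_-)|$. Since
\[
d\theta=\frac{y\,|dy|}{|\eta|\sqrt{1-y^2}},
\]
the point $x_+$ has at least the weight of $x_-$ in the integral. As $t-\sin t$ is an odd increasing function of $x$, \eqref{eq:odd} follows.

By \eqref{eq:system}, $\dot\sg=-h+\dot\theta\sin t$ along $C$, so $\int_C\sin t\,d\theta=hL(C)$. Writing $x=a(t-\sin t)+(a+1)\sin t$, we obtain
\[
\int_Cx\,d\theta\geq(a+1)hL(C)>2\pi(a+1)\sin\alpha>2\pi\delta .
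\]
The last inequality uses $\alpha\leq\frac\pi2\sin\alpha$ and $a<2$. Therefore $A(\Om)=2\pi z-\int_Cx\,d\theta<2\pi x_0=\beta/2$.
\end{proof}

\begin{theorem}
\label{th:half}
In a standard torus, an isoperimetric region of area $\beta/2$ is, up to isometries, a vertical annulus, a disk centered on the longest parallel or its complement, or $\Om_G$. There is $a_1>1$ such that, for $1<a<a_1$, the annulus $\Om_G$ is the only isoperimetric region of area $\beta/2$, up to isometries.
\end{theorem}

\begin{proof}
We go through the list of Theorem~\ref{th:iso}. Stable disks are centered on the longest parallel by Theorem~\ref{th:decreasing}. The parallels bounding a region of type ii) lie in the annulus $\{q\leq1\}=\{\cos t\leq0\}$, whose area is $\beta/2-4\pi$. So they cannot divide $M$ into equal areas. For type iv), Lemma~\ref{le:area} applied to the region and to its complement gives $h=0$. The parallel is then the shortest one, and Lemma~\ref{le:geodesic} identifies the region as $\Om_G$. This proves the first assertion.

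For the second, define for $a\in[1,2]$ and $E\geq0$
\begin{align*}
\Lambda_G(a,E)&=2\pi E+4\int_0^\pi\Big(1-\frac{E^2}{f^2}\Big)_+^{1/2}dt,\\
\Lambda_D(a,E)&=2\pi E+4\int_0^\pi\Big(1-\frac{E^2}{f^2}\,\frac{x^2}{x_0^2}\Big)_+^{1/2}dt .
\end{align*}
By dominated convergence both functions are continuous, including at $a=1$. By \eqref{eq:newton}, along an oscillating curve
\begin{equation}
\label{eq:length}
ds=\big(1-\ell^2/f^2\big)^{1/2}\,|dt|+\ell\,d\theta .
\end{equation}
Hence $L(G)=\Lambda_G(a,E_*)$. On $(a-1,a+1)$ we have $\ptl\Lambda_G/\ptl E=2\pi-2\Theta(E)$. So Lemma~\ref{le:geodesic} gives
\begin{equation}
\label{eq:upper}
L(\ptl\Om_G)\leq\Lambda_G(a,E)+2\pi(a-1)\qquad\text{for all }E\in[a-1,a+1].
\end{equation}

Now let $D$ be a disk of area $\beta/2=2\pi x_0$ centered on the longest parallel, and put $E=hx_0$. Then $\int_{\ptl D}\ell\,d\theta=hA(D)=2\pi E$, and \eqref{eq:length} gives $L(\ptl D)=\Lambda_D(a,E)$. If $D$ is isoperimetric, this is at most $4\pi$, so $E\leq2$. A vertical annulus has perimeter $4\pi=\Lambda_D(a,0)$. Thus any isoperimetric region of area $\beta/2$ not congruent to $\Om_G$ has perimeter at least
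\[
d(a)=\min_{0\leq E\leq2}\Lambda_D(a,E),
\]
which is a continuous function of $a$.

There is $E_1\in(0,2]$ with $\Lambda_G(1,E_1)<d(1)$. Indeed, if the minimum $d(1)$ is attained at some $E>0$, we take $E_1=E$. The inequality is strict because $x<x_0$ for $t<\pi$, and the integrand of $\Lambda_D$ is positive near $t=0$. Otherwise $d(1)=4\pi$, and we take $E_1=1$. Then the integrand of $\Lambda_G$ is less than one and vanishes for $t\geq\pi/2$, so $\Lambda_G(1,1)<4\pi$.

By continuity and \eqref{eq:upper}, $L(\ptl\Om_G)<d(a)$ for all $a>1$ close enough to $1$. This proves the second assertion.
\end{proof}

We finish by checking that the list of Theorem~\ref{th:iso} cannot be shortened. For annuli bounded by parallels, this confirms numerical observations in \cite[\S4.1]{c}.

\begin{proposition}
If $a$ is close enough to $1$, the isoperimetric regions of the standard torus include disks, annuli of type ii) symmetric about the shortest parallel, nonsymmetric annuli of type ii), and annuli of type iv). If $a$ is large, they include vertical annuli.
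\end{proposition}

\begin{proof}
In a fixed torus, noncontractible curves have length bounded below, so solutions of small area are disks. Type iv) is given by Theorem~\ref{th:half}. For $a>2$ we have $L(\ptl\Om_G)\geq4\pi(a-1)>4\pi$, and disks of perimeter at most $4\pi$ have uniformly bounded area. So for large $a$ the solution for area $\beta/2$ is a vertical annulus, as in \cite[Theorem~4.4]{c}.

Let $\sqrt{a-1}\leq\alpha\leq\alpha_0$, where $\alpha_0$ is a small constant independent of $a$. The annulus $B_\alpha=\{\pi<t<\pi+\alpha\}$ has perimeter at most $5\pi\alpha^2$ and area between $\alpha^3$ and $8\alpha^3$. Let $\Om$ be isoperimetric with the same area. It is not a vertical annulus. An oscillating curve in $\ptl\Om$ would meet $\{|t|\leq\pi/2\}$, by Theorem~\ref{th:decreasing} in the nodoid case and by Sturm comparison in \eqref{eq:hill} in the unduloid case. Being short, it would lie where $1/2\leq f\leq3$, and would bound a disk of area $O(\alpha^4)$. Such a disk can be neither $\Om$ nor its complement. So $\Om$ is of type ii). Its area is small and $f'$ takes opposite values on its two parallels, so it lies in $\{\cos t\leq0\}$ and its closure contains the shortest parallel.

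If $\alpha=\sqrt{a-1}$, then $A(\Om)=A(B_\alpha)$ gives $\Om\subset\{|t-\pi|\leq\alpha\}$. In this set $q<0$, so $f'$ is injective and $\Om$ is symmetric. On the other hand, a stable annulus $\{|t-\pi|<\gamma\}$ must satisfy $a\cos\gamma\geq1$, so its area tends to zero as $a\to1$. Hence, for $\alpha=\alpha_0$ and $a$ close to $1$, the region $\Om$ is not symmetric.
\end{proof}

\begin{remark}
We have not computed the best constant $a_1$, nor the areas at which the isoperimetric regions of a given standard torus change type. In tori without a horizontal symmetry, the stability of a disk crossing $\{x=0\}$ is decided by \eqref{eq:criterion}, and we do not claim that all such disks are stable.
\end{remark}

\end{document}
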